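\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{hyp}[theo]{Assumptions}
\newtheorem{exe}[theo]{Example}
\newtheorem{open}{Open Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sXi}{\mathsf{\Xi}}
\newcommand{\Tr}{\mathsf{T}_{\mathsf{H}}}
\newcommand{\UH}{U_{\mathsf{H}}}
\newcommand{\Dom}{\mathscr{D}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Eventual compactness of collisionless semigroups]
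{A short proof of eventual compactness for collisionless kinetic semigroups
with velocities bounded away from zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lods and Mokhtar-Kharroubi proved that free transport with diffuse reflection
and without slow particles is governed by an eventually compact semigroup in
$L^1$, which converges exponentially fast even if it is not irreducible. We give
a short proof of their theorem by a domination argument in the time variable.
It needs only a Lipschitz boundary, instead of $\mathcal C^{1,\alpha}$ with
$\alpha>\frac12$, and only a pointwise upper bound on the boundary kernel.

\smallskip
\noindent\textbf{Keywords:} Free transport; Diffuse reflection; Weak
compactness; Spectral gap.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the large time behaviour of integrable solutions of
\begin{subequations}\label{eq:main}
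\begin{gather}
\partial_t\psi+v\cdot\nabla_x\psi=0,\qquad (x,v)\in\Omega\times V,\quad t\ge0,\\
\psi_{|t=0}=f,\qquad \psi_{|\Gamma_-}=\sH(\psi_{|\Gamma_+}).
\end{gather}
\end{subequations}
Here $\Gamma_\pm=\{(x,v)\in\pO\times V\,;\,\pm v\cdot n(x)>0\}$, the vector
$n(x)$ is the exterior unit normal, and the operator $\sH$ describes how the
wall re-emits the particles that hit it. We work in the following phase space.

\begin{hyp}\label{hypO}
\leavevmode
\begin{enumerate}
\item The set $\Omega\subset\R^d$, $d\ge2$, is open and bounded, with diameter
$D$. Near each boundary point it lies on one side of a Lipschitz graph.
\item The set $V$ is the support of a locally finite radial measure
$\bm m(\dd v)=\varpi(|v|)\dd v$, and $|v|\ge r_0>0$ on $V$.
\end{enumerate}
We write $X=L^1(\Omega\times V,\dd x\otimes\bm m(\dd v))$ and $\tau=D/r_0$.
\end{hyp}

Thus no free flight lasts longer than $\tau$. Lods and Mokhtar-Kharroubi
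\cite[Theorem 1.3]{LM} showed that, when the wall and the reflection kernel are
regular enough, the semigroup of \eqref{eq:main} is compact after a finite time
and converges at an exponential rate. Our purpose is to give a simpler proof of
that theorem.

\subsection{Related literature}
Eventual compactness in transport theory goes back to J\"orgens \cite{Jo}, who
treated collisional models with absorbing walls. For \eqref{eq:main} with
arbitrarily slow particles, the rates of convergence are algebraic
\cite{AG,Be,LM2}. For particles of unit speed, exponential rates were obtained
by Aoki and Golse \cite{AG} in a ball, from a renewal equation for the flux at
the wall. In the language of stochastic billiards, they were obtained by Evans
\cite{Ev} and by Comets, Popov, Sch\"utz and Vachkovskaia \cite{CPSV}. The
latter paper allows Lipschitz boundaries that are almost everywhere
$\mathcal C^1$. It rests on a Doeblin condition, which forces uniqueness of the
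equilibrium and so cannot hold in the generality considered here.

The closest work is \cite{LM}, and we know of no other proof of its main
theorem. That proof goes through the resolvent. It uses the weak compactness of
the stationary operator which describes two successive reflections
(\cite[Theorem 5.1]{LMR}, \cite[Appendix B]{LM}). The kernel of this operator is
computed by a change of variables from \cite{LM2}, and an oscillatory integral
is integrated by parts to get decay in the complex spectral parameter. The
complex Laplace inversion formula then carries compactness over to the
semigroup. The integration by parts is the reason for the differentiability
conditions on the kernel and for the restriction to boundaries of class
$\mathcal C^{1,\alpha}$, $\alpha>\frac12$.

\subsection{Our contribution}
Put $\Gamma_\pm(x)=\{v\in V\,;\,\pm v\cdot n(x)>0\}$ and
$\bm\mu_x(\dd v)=|v\cdot n(x)|\,\bm m(\dd v)$. The sets $\Gamma_\pm$ carry the
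measure $\dd\mu=\pi(\dd x)\bm\mu_x(\dd v)$, where $\pi$ is the surface measure.
The boundary operators are those of \cite{LM}.

\begin{hyp}\label{hypH}
There is a measurable kernel $\bm k\ge0$ such that
\[
\sH\varphi(x,v)=\int_{\Gamma_+(x)}\bm k(x,|v|,|w|)\,\varphi(x,w)\,\bm\mu_x(\dd w),
\qquad (x,v)\in\Gamma_-,
\]
and $\int_{\Gamma_-(x)}\bm k(x,|v|,|w|)\,\bm\mu_x(\dd v)=1$ for
$(x,w)\in\Gamma_+$.
\end{hyp}

\begin{theo}\label{theo:main}
Under Assumptions \ref{hypO} and \ref{hypH}, suppose that for some constant $A$
\begin{equation}\label{eq:A}
\varrho^{d+2}\,\varpi(\varrho)\,\bm k(x,\varrho,|w|)\le A
\qquad\text{for a.e. }(x,w)\in\Gamma_+\text{ and a.e. }\varrho>r_0 .
\end{equation}
Then the semigroup $(\UH(t))_{t\ge0}$ of \eqref{eq:main} and its generator $\Tr$
have the following properties.
\begin{enumerate}
\item $\UH(t)$ is compact in $X$ for every $t>4D/r_0$.
\item For some $\lambda_\star>0$, the only spectral value of $\Tr$ with real
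part greater than $-\lambda_\star$ is $0$. It is an eigenvalue and a first order
pole of the resolvent.
\item Let $\mathbf P_0$ be the spectral projection at $0$. For each
$\lambda_0\in(0,\lambda_\star)$ there is $C>0$ with
\[
\|\UH(t)f-\mathbf P_0f\|_X\le Ce^{-\lambda_0t}\|f\|_X,\qquad t\ge0,\quad f\in X.
\]
\end{enumerate}
\end{theo}

Condition \eqref{eq:A} follows from just one of the four conditions in
\cite[Assumptions 4.3]{LM}; see Lemma \ref{lem:LM}. Hence Theorem
\ref{theo:main} contains \cite[Theorem 1.3]{LM}. It also covers $\mathcal C^1$
domains and polygons, as asked in \cite[Open Problem 2]{LM}.

The proof is as follows. Expand $\UH(t)$ according to the number of reflections;
the series converges in operator norm. Let $t>2\tau$. The first and the last
flight of a particle take at most $2\tau$ together. So if it makes $j$ flights
from wall to wall before time $t$, one of them lasts at least $(t-2\tau)/j$. By
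\eqref{eq:A}, a reflection followed by such a long flight turns an integrable
flux on $(0,t)\times\pO$ into a \emph{bounded} one: the random speed spreads the
arrival time, and the random direction spreads the arrival point. After one more
reflection, the density is dominated by a fixed integrable function. Every term
of the series is therefore weakly compact, and so is $\UH(t)$. Its square
$\UH(2t)$ is then compact.

No gain of integrability is asked of short flights, which is why no singular
kernel and no oscillatory integral appear. We use no result of
\cite{LM,LM2,LMR}, but several ideas are borrowed. The series is Arlotti's
boundary Dyson--Phillips expansion \cite{Ar}, also used in \cite{LM}. The
principle that two diffuse reflections produce weak compactness comes from
\cite{LMR}, and Lemma \ref{lem:long} is a time-dependent relative of the
domination argument in \cite[Appendix B]{LM}. Trading the speed for the time of
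flight is familiar from renewal equations such as that of \cite{AG}. Combining
domination with the Dunford--Pettis theorem is standard in neutron transport
\cite{MK}.

\subsection{Notations}
We write $L^1_\pm=L^1(\Gamma_\pm,\dd\mu)$. Both $\pi$ and the measure
$\dd\sigma$ on $\Sph$ are restrictions of the $(d-1)$-dimensional Hausdorff
measure. The functions $\varpi$ and $\bm k$ are set equal to zero at speeds that
do not occur in $V$. An operator between $L^1$ spaces is \emph{stochastic} if it
is positive and preserves integrals. For instance, $\sH:L^1_+\to L^1_-$ is
stochastic.

\subsection{Organization of the paper}
Section \ref{sec:prel} fixes the setting and states the textbook results that we
use. Section \ref{sec:H} contains the estimates on $\sH$, and Section
\ref{sec:main} the proof of Theorem \ref{theo:main}. Section \ref{sec:exam}
gives two examples and a question.

\section{Preliminary results}\label{sec:prel}

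\subsection{Functional setting}
For $x\in\overline\Omega$ and $v\neq0$, let
$t_\pm(x,v)=\inf\{s>0\,;\,x\pm sv\notin\Omega\}$. Then $t_\pm\le\tau$ on
$\overline\Omega\times V$. We abbreviate $t_\pm(x,v)$ to $t_\pm$. For
nonnegative or integrable $h$ and $g$, one has the usual formulae
\begin{align}
\int_{\Omega\times V}h\,\dd x\,\bm m(\dd v)
&=\int_{\Gamma_\pm}\dd\mu(x,v)\int_0^{t_\mp}h(x\mp sv,v)\,\dd s,\label{eq:int1}\\
\int_{\Gamma_-}g\,\dd\mu&=\int_{\Gamma_+}g(x-t_-v,v)\,\dd\mu(x,v).\label{eq:int2}
\end{align}
A Lipschitz boundary suffices for them. Indeed, fix $v$ and apply the area
formula to the orthogonal projection of $\pO$ onto $v^\perp$, whose Jacobian is
$|v\cdot n|/|v|$. It shows that almost every line parallel to $v$ meets $\pO$ in
finitely many points, at each of which $n$ exists and $v\cdot n\neq0$. Such a
line meets $\Omega$ in finitely many chords, each running from $\Gamma_-$ to
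$\Gamma_+$. Label the chords by either endpoint. The area formula and Fubini's
theorem then give \eqref{eq:int1} and \eqref{eq:int2}.

If $\varphi$ and $v\cdot\nabla_x\varphi$ belong to $X$, then $\varphi$ is
absolutely continuous on almost every chord, and its traces are its values at
the endpoints. The transport operator is $\Tr\varphi=-v\cdot\nabla_x\varphi$ on
\[
\Dom(\Tr)=\{\varphi\in X\,;\ v\cdot\nabla_x\varphi\in X,\ \
\varphi_{|\Gamma_\pm}\in L^1_\pm,\ \ \varphi_{|\Gamma_-}=\sH(\varphi_{|\Gamma_+})\}.
\]
This domain is dense, since it contains the restrictions of the functions in
$\mathcal C^1_c(\Omega\times\R^d)$.

\subsection{Time-dependent boundary operators}
Let
\[
Y_\pm=L^1\big((0,\infty)\times\Gamma_\pm,\ e^{-s}\dd s\,\dd\mu\big),
\]
the functions being extended by zero to $s\le0$. Acting at each time $s$
separately, $\sH$ is a contraction from $Y_+$ to $Y_-$. Free motion is described
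by four operators,
\begin{align*}
U_0(t)&:X\to X, & U_0(t)f(x,v)&=f(x-tv,v)\,\ind_{\{t<t_-\}},\\
\sG&:X\to Y_+, & \sG f(s,x,v)&=f(x-sv,v)\,\ind_{\{s<t_-\}},\\
\sM&:Y_-\to Y_+, & \sM u(s,x,v)&=u(s-t_-,x-t_-v,v),\\
\sXi(t)&:Y_-\to X, & \sXi(t)u(x,v)&=u(t-t_-,x-t_-v,v).
\end{align*}
The last three correspond to the first flight, a flight from wall to wall, and
the last flight. By \eqref{eq:int1}, we have $\|\sG\|\le1$ and
\[
\|\sXi(t)u\|_X=\int_{\Gamma_-}\dd\mu(x,v)\int_0^{t_+}|u(t-s,x,v)|\,\dd s
\le e^t\|u\|_{Y_-}.
\]
The contractions $U_0(t)$ and the operators $\sXi(t)$ are strongly continuous in
$t$, because translations are continuous in $L^1$. Finally, \eqref{eq:int2} and
a shift in $s$ give
\begin{equation}\label{eq:M}
\|\sM u\|_{Y_+}=\|e^{-t_+}u\|_{Y_-}.
\end{equation}

\subsection{Three classical facts}
\leavevmode
\begin{enumerate}
\item[(F1)] Weakly compact operators form a norm closed operator ideal. In an
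$L^1$ space, each set $\{u\,;\,|u|\le g\}$ with $g\in L^1$ is weakly compact,
and the product of two weakly compact operators is compact (Dunford--Pettis).
See \cite[IV.8, VI.4 and VI.8]{DS}.
\item[(F2)] Let $(U(t))_{t\ge0}$ be an eventually compact $C_0$-semigroup and
$a\in\R$. The spectrum of its generator in $\{\mathrm{Re}\,\lambda\ge-a\}$
consists of finitely many poles of finite algebraic multiplicity. If $\mathbf P$
is the corresponding spectral projection, then
$\|U(t)(I-\mathbf P)\|\le Ce^{-at}$ for some $C$ and all $t\ge0$. See
\cite[Section V.3]{EN}.
\item[(F3)] A finite dimensional vector sublattice of a real $L^1$ space has a
basis of nonnegative functions with pairwise disjoint supports. See
\cite[Section II.3]{Sc}.
\end{enumerate}

\section{Properties of the boundary operator \texorpdfstring{$\sH$}{H}}\label{sec:H}

\subsection{The pointwise bound}
We first check that our hypothesis is weaker than that of \cite{LM}. The
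hypotheses of the next lemma are part of \cite[Assumptions 4.3]{LM}.

\begin{lemme}\label{lem:LM}
Suppose there is $C_0$ such that, for a.e. $(x,w)\in\Gamma_+$, the functions
$\varpi$ and $k=\bm k(x,\cdot,|w|)$ are differentiable on $(r_0,\infty)$ and
\[
\int_{r_0}^\infty\varrho^{d+1}
\big(\varrho\,k\,|\varpi'|+\varrho\,\varpi\,|k'|+k\,\varpi\big)\,\dd\varrho\le C_0 .
\]
Then \eqref{eq:A} holds with $A=(d+2)C_0$.
\end{lemme}

\begin{proof}
The function $F=\varrho^{d+2}\varpi k$ is everywhere differentiable and
$\int_{r_0}^\infty|F'|\le(d+2)C_0$. Hence it is locally absolutely continuous
\cite[Theorem 7.21]{Ru}. Since $\int_{r_0}^\infty F\,\dd\varrho/\varrho<\infty$,
we have $\liminf_{\varrho\to\infty}F=0$. Therefore
$F(\varrho)\le\int_\varrho^\infty|F'|\le(d+2)C_0$.
\end{proof}

\emph{Until the end of Section \ref{sec:main}, the hypotheses of Theorem
\ref{theo:main} are in force.}

\subsection{A strict contraction}
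The next lemma says that reflections do not accumulate. Estimates of this kind
are well known for smoother domains; see \cite{Guo} or \cite[Section 3.3]{CZ}.

\begin{lemme}\label{lem:contr}
For every $\lambda>0$,
\[
q_\lambda:=\operatorname*{ess\,sup}_{(x,w)\in\Gamma_+}
\int_{\Gamma_-(x)}e^{-\lambda t_+(x,v)}\,\bm k(x,|v|,|w|)\,\bm\mu_x(\dd v)<1 .
\]
In particular, $\|\sM\sH\|\le q_1<1$ on $Y_+$.
\end{lemme}

\begin{proof}
In polar coordinates $v=\varrho\sigma$, the probability measure
$\bm k(x,|v|,|w|)\bm\mu_x(\dd v)$ on $\Gamma_-(x)$ is the product of
$\varrho^d\varpi\bm k\,\dd\varrho$ and $|\sigma\cdot n(x)|\,\dd\sigma$. Thus
speed and direction are independent. By \eqref{eq:A}, the event
$\varrho\le R:=2A|\Sph|$ has probability at least $\frac12$.

A bounded Lipschitz open set has the uniform cone property
\cite[Theorem 1.2.2.2]{Gr}. So there are $h>0$ and spherical caps $C_x$, all of
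the same radius, such that $x+s\sigma\in\Omega$ for $x\in\pO$, $\sigma\in C_x$
and $0<s<h$. In particular $\sigma\cdot n(x)\le0$ on $C_x$. The integral
$\int_{C_x}|\sigma\cdot n(x)|\,\dd\sigma$ is a positive continuous function of
two unit vectors, namely $n(x)$ and the centre of $C_x$, so it has a positive
lower bound.

Hence the event $\{\varrho\le R,\ \sigma\in C_x\}$ has probability at least some
$p>0$ independent of $(x,w)$. On this event $t_+\ge h/R$, so
$q_\lambda\le1-p(1-e^{-\lambda h/R})$. The last assertion follows from
\eqref{eq:M} and Fubini's theorem.
\end{proof}

\subsection{Weak compactness of a long flight}
This is the main step.

\begin{lemme}\label{lem:long}
Let $t,\e>0$, and let $\chi$ be the multiplication in $Y_+$ by the indicator
function of $\{(s,x,v)\,;\,s\le t,\ t_-(x,v)\ge\e\}$. Then
$\sH\chi\sM\sH:Y_+\to Y_-$ is weakly compact.
\end{lemme}

\begin{proof}
For $u\in Y_+$, define the flux
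$Ju(s,x)=\int_{\Gamma_+(x)}|u(s,x,w)|\,\bm\mu_x(\dd w)$. By \eqref{eq:A},
\begin{equation}\label{eq:dom}
\varpi(|v|)\,|\sH u(s,x,v)|\le A\,|v|^{-d-2}\,Ju(s,x)\qquad\text{a.e.}
\end{equation}
Let $\|u\|_{Y_+}\le1$ and put $g(y)=\int_0^tJu(s',y)\,\dd s'$, so that
$\int_{\pO}g\,\dd\pi\le e^t$. Given $x\in\pO$, write $\ell(\sigma)=t_-(x,\sigma)$
for the length of the chord that arrives at $x$ with direction $\sigma$. Set
\[
\delta=\e r_0,\qquad
\Sigma=\{\sigma\in\Sph\,;\,\sigma\cdot n(x)>0,\ \ell(\sigma)\ge\delta\}.
\]
If $v=\varrho\sigma\in\Gamma_+(x)$ and $t_-(x,v)=\ell(\sigma)/\varrho\ge\e$, then
$\sigma\in\Sigma$. Also
$\bm\mu_x(\dd v)\le\varrho^d\varpi(\varrho)\,\dd\varrho\,\dd\sigma$. So
\eqref{eq:dom} gives, for a.e. $(s,x)$ with $s\le t$,
\begin{align*}
J(\chi\sM\sH u)(s,x)
&\le A\int_\Sigma\dd\sigma\int_{r_0}^\infty
Ju\Big(s-\frac{\ell(\sigma)}{\varrho},\,x-\ell(\sigma)\sigma\Big)
\frac{\dd\varrho}{\varrho^2}\\
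&\le\frac A\delta\int_\Sigma g(x-\ell(\sigma)\sigma)\,\dd\sigma .
\end{align*}
In the second line we substituted $s'=s-\ell(\sigma)/\varrho$, for which
$\dd s'=\ell(\sigma)\varrho^{-2}\dd\varrho$.

The map $y\mapsto(x-y)/|x-y|$ is $\delta^{-1}$-Lipschitz on
$\{|x-y|\ge\delta\}$, and it sends $x-\ell(\sigma)\sigma$ to $\sigma$. Hence, for
each Borel set $B\subset\pO$, the set
$\{\sigma\in\Sigma\,;\,x-\ell(\sigma)\sigma\in B\}$ has measure at most
$\delta^{1-d}\pi(B)$. It follows that
\[
J(\chi\sM\sH u)(s,x)\le A\,\delta^{-d}\int_{\pO}g\,\dd\pi\le A\,\delta^{-d}e^t .
\]
This flux vanishes for $s>t$. Now apply \eqref{eq:dom} to $\chi\sM\sH u$. Since
$\varpi>0$ almost everywhere for $\bm m$, we get
\[
|\sH\chi\sM\sH u(s,x,v)|\le A^2\delta^{-d}e^t\,
\frac{|v|^{-d-2}}{\varpi(|v|)} .
\]
The right-hand side does not depend on $u$. It belongs to $Y_-$, because
$\pi(\pO)$ and $\int_{|v|\ge r_0}|v|^{-d-1}\dd v$ are finite. We conclude by (F1).
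\end{proof}

\section{Main results}\label{sec:main}

\subsection{Representation of the semigroup}
The following is the expansion of \cite{Ar}, written with the operators of
Section \ref{sec:prel}. We include the proof, which also constructs the
semigroup.

\begin{propo}\label{prop:series}
The operator $\Tr$ generates a stochastic $C_0$-semigroup on $X$, given by
\begin{equation}\label{eq:series}
\UH(t)=U_0(t)+\sum_{j=0}^\infty\sXi(t)\sH(\sM\sH)^j\sG,\qquad t\ge0.
\end{equation}
The series converges in operator norm.
\end{propo}

\begin{proof}
Let $\lambda>0$ and $f\in X$. Integrating along chords, we see that
$\varphi\in\Dom(\Tr)$ and $(\lambda-\Tr)\varphi=f$ if and only if
\begin{equation}\label{eq:res}
\varphi(x,v)=\int_0^{t_-}e^{-\lambda s}f(x-sv,v)\,\dd s
+e^{-\lambda t_-}\,\sH b(x-t_-v,v),
\end{equation}
where $b\in L^1_+$ equals the right-hand side of \eqref{eq:res} on $\Gamma_+$.
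By \eqref{eq:int1} and \eqref{eq:int2}, this last condition is an affine fixed
point equation in $L^1_+$, whose linear part is positive and has norm at most
$q_\lambda<1$. So there is exactly one solution $\varphi$, and $\varphi\ge0$ if
$f\ge0$. By \eqref{eq:int1},
\[
\int_{\Omega\times V}\Tr\varphi=\int_{\Gamma_-}\sH b\,\dd\mu-\int_{\Gamma_+}b\,\dd\mu=0 .
\]
Hence $\lambda(\lambda-\Tr)^{-1}$ is stochastic. By the Hille--Yosida theorem and
the exponential formula, $\Tr$ generates a stochastic semigroup.

The series converges in norm by Lemma \ref{lem:contr}. Put
$u=\sum_{j\ge0}(\sM\sH)^j\sG f$, and let $\psi(t)$ be the right-hand side of
\eqref{eq:series} applied to $f$. Then
\[
u=\sG f+\sM\sH u,\qquad \psi(t)=U_0(t)f+\sXi(t)\sH u ,
\]
and $\psi$ is continuous with $\|\psi(t)\|_X=O(e^t)$. For $\lambda>1$, integrate
both identities in time against $e^{-\lambda t}$. The first shows that
$b=\int_0^\infty e^{-\lambda t}u(t)\,\dd t$ is the fixed point above. The second
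shows that $\int_0^\infty e^{-\lambda t}\psi(t)\,\dd t$ is the function
\eqref{eq:res}, that is, $(\lambda-\Tr)^{-1}f$. By uniqueness of the Laplace
transform, $\psi(t)=\UH(t)f$.
\end{proof}

\subsection{Eventual compactness}

\begin{theo}\label{theo:comp}
The operator $\UH(t)$ is weakly compact for $t>2\tau$ and compact for $t>4\tau$.
\end{theo}

\begin{proof}
Since $\UH(t)=\UH(t/2)^2$, the second assertion follows from the first and (F1).
Let $t>2\tau$. Then $U_0(t)=0$, so by \eqref{eq:series} and (F1) it is enough to
show that $\sXi(t)\sH(\sM\sH)^j\sG$ is weakly compact for each $j\ge0$.

Fix $j$, and choose $\e>0$ with $j\e<t-2\tau$. With $\chi$ as in Lemma
\ref{lem:long}, write
\[
\sM\sH=\sL+\sS,\qquad \sL=\chi\sM\sH,\qquad \sS=(I-\chi)\sM\sH,
\]
and expand $\sXi(t)\sH(\sL+\sS)^j\sG$ into $2^j$ products. The factor to the left
of any $\sL$ is $\sH$, $\sL$ or $\sS$, and each of these ends with $\sH$. So a
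product that contains $\sL$ contains $\sH\chi\sM\sH$, and it is weakly compact by
Lemma \ref{lem:long}.

The one remaining product, $\sXi(t)\sH\sS^j\sG$, is zero. Indeed, $\sG f$
vanishes for $s>\tau$. At times $s\le t$, the operator $\sS$ involves only delays
$t_-<\e$. Thus, if $u$ vanishes for $a<s\le t$, then $\sS u$ vanishes for
$a+\e<s\le t$. By induction, $\sH\sS^j\sG f$ vanishes for $\tau+j\e<s\le t$. This
interval contains $[t-\tau,t]$, and $\sXi(t)$ uses no other times.
\end{proof}

\subsection{Semigroup decay}
The rest of Theorem \ref{theo:main} is classical Perron--Frobenius theory; see
\cite[C-IV, Theorem 2.1]{Na} and, for the absence of imaginary eigenvalues, also
\cite{Da}. We give the argument for completeness. The next lemma also confirms
the description of $\mathrm{Ker}\,\Tr$ conjectured in \cite[Open Problem 1]{LM}.

\begin{lemme}\label{lem:per}
For every $t_0>4\tau$, the space $E=\mathrm{Ker}(I-\UH(t_0))$ equals
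$\mathrm{Ker}\,\Tr$. It has a finite basis of probability densities with pairwise
disjoint supports.
\end{lemme}

\begin{proof}
By Theorem \ref{theo:comp}, $E$ is finite dimensional. If $f\in E$, then
$\bar f\in E$ and $|f|\le\UH(t_0)|f|$. The two sides of this inequality have the
same integral, so $|f|\in E$. By (F3), $E$ has a basis $\Psi_1,\dots,\Psi_N$ of
the stated form. These are the vertices of the simplex of all probability
densities in $E$.

For $0\le s\le t_0$, the operator $\UH(s)$ maps this simplex into itself, with
inverse $\UH(t_0-s)$. So it permutes the vertices. The path
$s\mapsto\UH(s)\Psi_i$ is continuous and takes finitely many values, hence it is
constant. Thus $E\subset\mathrm{Ker}\,\Tr$. The reverse inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Part (1) is Theorem \ref{theo:comp}. Suppose that $\Tr f=i\beta f$ with
$\beta\in\R\setminus\{0\}$. Then $\UH(t_0)f=f$ for every positive multiple $t_0$
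of $2\pi/|\beta|$. Lemma \ref{lem:per} gives $\Tr f=0$, so $f=0$.

The semigroup is contractive, so $\Tr$ has no spectrum in the open right
half-plane. By (F2) and the previous paragraph, there is $\lambda_\star>0$ such
that $\{\mathrm{Re}\,\lambda>-\lambda_\star\}$ contains no spectral value other
than possibly $0$. Again by (F2), for $\lambda_0\in(0,\lambda_\star)$,
\[
\|\UH(t)(I-\mathbf P_0)\|\le Ce^{-\lambda_0t},\qquad t\ge0 .
\]
Since $\|\UH(t)\|=1$, we have $\mathbf P_0\neq0$, and $0$ is an eigenvalue. On the
range of $\mathbf P_0$ the operator $\Tr$ is nilpotent, so $\UH(t)\mathbf P_0$ is
a polynomial in $t$. Being bounded, it is constant and equal to $\mathbf P_0$.
This proves (3). It also gives $\Tr\mathbf P_0=0$, which means that the pole has
order one, and (2) is proved.
\end{proof}

\section{Examples and open problems}\label{sec:exam}

\begin{exe}
Let $\bm m$ be the Lebesgue measure on $\{|v|\ge r_0\}$, and let
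\[
\bm k(x,\varrho,\varrho')=\gamma(x)^{-1}\exp\big(-\varrho^2/(2\theta(x))\big),
\]
where $\gamma(x)$ is the normalizing factor. Suppose that the temperature
$\theta$ is measurable and lies between two positive constants. Then $\gamma$ is
bounded below and \eqref{eq:A} holds. So Theorem \ref{theo:main} applies, for
instance, to a cube whose faces are kept at different temperatures.
\end{exe}

\begin{exe}
If $V$, $\varpi$ and $\bm k$ are bounded, then \eqref{eq:A} holds automatically.
This includes discontinuous kernels that do not mix two given ranges of speeds,
for which $\mathrm{Ker}\,\Tr$ has dimension at least two.
\end{exe}

Piecewise $\mathcal C^1$ domains with cusps are not covered, because Lemma
\ref{lem:contr} uses interior cones. For unit speed, a cusp in which the Doeblin
condition fails is discussed in \cite{CPSV}.

\begin{open}
For which domains with outward cusps is the semigroup of \eqref{eq:main}
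eventually compact?
\end{open}

\end{document}
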